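# Unitary local systems and eigenvalue multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which eigenvalue multiplicities occur for irreducible unitary local systems on a punctured sphere. For every number $m\ge 3$ of punctures, we construct infinitely many rigid types that have no unitary member, whatever the eigenvalues. We also prove that recognizing the types that have a unitary member is strongly NP-hard, already for $m=3$.

## 1. Introduction

All vector spaces are complex. A *type* of rank $n$ is a tuple $\pi=(\pi_1,\dots,\pi_m)$ of partitions of $n$. A *realization* of $\pi$ is an irreducible tuple of diagonalizable matrices $M_1,\dots,M_m\in{\rm GL}_n$ with
$$M_1\cdots M_m=1,$$
such that the eigenvalue multiplicities of $M_i$ are the parts of $\pi_i$. The eigenvalues are not prescribed. A realizable type is *rigid* if the squares of all its parts add up to $(m-2)n^2+2$.

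We call $\pi$ *unitary* if it has a realization by unitary matrices. We call it *Hermitian* if some irreducible tuple of Hermitian matrices with sum zero has these multiplicities.

The realizable types are known from work on the Deligne–Simpson problem [Si, Ka, Ko, CS]. They correspond to roots of a star-shaped graph and are recognized by Katz's algorithm. For *given* eigenvalues, unitary solutions are governed by the inequalities of [AW, Be1]. Belkale [Be2] gives a construction of the unitary rigid local systems.

Many classical rigid families have unitary members. This holds for the hypergeometric family [BH] and the Pochhammer family [Ha], and Gleizer [Gl] found Hermitian solutions for the series in Simpson's list. Two questions follow. Is every rigid type unitary? If not, is there a test for unitary types as simple as Katz's algorithm? We know of no earlier answer to either.

Theorem 1 answers the first question negatively, and shows that an invariant Hermitian form can be forced arbitrarily far from definite. Theorem 2 answers the second negatively, unless ${\rm P}={\rm NP}$. We do not determine the complexity of the problem restricted to rigid types.

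Section 2 recalls the dictionary with roots and Schur roots. Its ingredients are due to Kac, Katz, Schofield, King, and Crawley-Boevey and Shaw. Section 3 contains the obstruction and the two theorems. The obstruction combines Scott's inequality with the classical idea behind Weyl's interlacing inequalities.

## 2. Types and roots

### 2.1 Realizable types

**2.1.1** — Order the parts of each $\pi_i$, allowing zeros, and denote them by $a_{i1},\dots,a_{iw_i}$. Let $\Gamma$ be the lattice of integer arrays $a=(a_{ij})$ whose $m$ rows have a common sum $n(a)$. Set
$$(a,b)=\sum_{i,j}a_{ij}b_{ij}-(m-2)\,n(a)\,n(b).$$

Let $Q$ be the star-shaped quiver with arms of lengths $w_i-1$, oriented towards the centre. Assign $n(a)$ to the centre and $a_{i,j+1}+\dots+a_{iw_i}$ to the $j$-th vertex of the $i$-th arm. This identifies $\Gamma$ with the root lattice of $Q$, with its usual symmetric form.

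The simple reflections on the arms permute the entries within the rows. Hence the property of being a root does not depend on the chosen ordering. Every nonnegative array of rank one is a real root.

Suppose that the rows of a nonzero nonnegative array $a$ are nonincreasing. Then $a$ has connected support and pairs nonpositively with the simple roots on the arms. So it lies in Kac's fundamental set as soon as
$$\sum_i a_{i1}\le (m-2)\,n(a). \tag{1}$$
In that case $a$ is a root. If (1) is strict, then $(a,a)<0$, and a general representation of dimension $a$ has only scalar endomorphisms [Kac]. That is, $a$ is a *Schur root*.

**Lemma 1.** *A type that is a root is realizable. If the root is real, the type is rigid.*

**Proof.** A choice of eigenvalues $\xi_{ij}\in\mathbb C^*$ defines the character $q(b)=\prod\xi_{ij}^{b_{ij}}$ of $\Gamma$, and every character arises in this way.

By [CS, Theorem 1.1], an irreducible solution exists if $a$ is a positive root with $q(a)=1$ that is not a sum of two or more positive roots in $\ker q$. The torsion subgroup of $\Gamma/\mathbb Za$ is cyclic, so this group embeds in $\mathbb C^*$. We may therefore take $\ker q=\mathbb Za$. The eigenvalues in each row are then distinct, and the theorem applies.

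Finally, $(a,a)=2$ is the numerical condition for rigidity. $\square$

**2.1.2** — The following operation is a product of commuting Katz reflections. We write $(k^s)$ for $s$ parts equal to $k$.

**Lemma 2.** *Let $a$ be a root of rank $n$ with rows*
$$(d_1,\dots,d_s),\qquad (x_1,\dots,x_t),\qquad (n-r_i,\ \rho_i)\quad(3\le i\le m),$$
*where $\rho_i$ is a partition of $r_i$. Put $k=r_3+\dots+r_m$ and $N=sk$, and assume that all $d_j\le k$. Then the array with rows*
$$(k^s),\qquad (k-d_1,\dots,k-d_s,x_1,\dots,x_t),\qquad (N-r_i,\ \rho_i)\quad(3\le i\le m)$$
*is a root. It is real if $a$ is real.*

**Proof.** Insert $s$ zeros at the beginning of the second row of $a$. For $1\le j\le s$, let $e_j$ be the rank-one array with its $1$ in position $j$ in the first two rows, and in position $1$ in the other rows. Then
$$(e_j,e_l)=0\quad(j\ne l),\qquad (a,e_j)=d_j-k.$$
The product of the reflections in the $e_j$ therefore sends $a$ to $a+\sum_j(k-d_j)e_j$, which is the stated array. $\square$

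For example, take $n=k=1$, $m=3$ and $d=(1,0,\dots,0)$. This shows that the hypergeometric type $\bigl((1^s),(1^s),(s-1,1)\bigr)$ is a real root. Permuting the rows, or adding rows with a single part, preserves this property.

### 2.2 Hermitian types

**2.2.1** — A general representation of $Q$ of dimension $a$ has injective arrows. It amounts to $m$ flags in $\mathbb C^n$ whose successive quotients have dimensions $a_{ij}$.

**Lemma 3.** *A type is Hermitian if and only if some ordering of its parts is a Schur root. Every Hermitian type is unitary.*

**Proof.** Zero parts only repeat a subspace in a flag, so we discard them.

Let $H_1+\dots+H_m=0$ be an irreducible Hermitian tuple. Consider the flags obtained by adding the eigenspaces of each $H_i$ in decreasing order of eigenvalue. If $f$ preserves the $i$-th flag, then ${\rm tr}(f^*[H_i,f])\ge0$, with equality only if $f$ commutes with $H_i$. These traces add up to zero. So an endomorphism preserving all the flags commutes with every $H_i$, and is scalar.

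Conversely, let $a$ be a Schur root. By [Sch, Theorem 6.1], a general representation of dimension $a$ is stable in the sense of [Ki] for some weight $\theta$. Our convention is that $\theta(a)=0$ and that proper nonzero subrepresentations have negative weight. The simple representation at each arm vertex is a quotient, so all the arm weights $\theta_{ij}$ are positive. Writing $F_{ij}$ for the subspaces in the flags, stability gives
$$\frac{\sum\theta_{ij}\dim(W\cap F_{ij})}{\dim W}<\frac{\sum\theta_{ij}\dim F_{ij}}{n}\qquad(0\ne W\subsetneq\mathbb C^n). \tag{2}$$

By the Kempf–Ness theorem, in the form given in [Kl], there is a Hermitian metric for which $\sum\theta_{ij}P_{ij}$ is scalar, where $P_{ij}$ is the orthogonal projection onto $F_{ij}$. Let $H_i$ be the traceless part of $\sum_j\theta_{ij}P_{ij}$. These matrices have the required multiplicities and sum to zero. A common invariant subspace would give equality in (2), so the tuple is irreducible.

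For the last assertion, take an irreducible tuple of traceless Hermitian matrices $H_j$ with sum zero. For $u\in{\rm U}(n)^m$ and small real $t$, consider
$$\Psi(t,u)=\frac1{\sqrt{-1}\,t}\log\prod_j u_j\,e^{\sqrt{-1}\,tH_j}\,u_j^{-1}.$$
This map takes values in the traceless Hermitian matrices. It extends smoothly to $t=0$ by $\Psi(0,u)=\sum u_jH_ju_j^{-1}$.

A matrix orthogonal to the image of the differential in $u$ at $(0,1)$ commutes with every $H_j$. Being traceless, it is zero. The implicit function theorem now gives solutions of $\Psi(t,u)=0$ with $u$ near $1$, for all small $t\ne0$. Irreducibility is an open condition, and for small $t$ the exponential keeps distinct eigenvalues distinct. We obtain a unitary realization. $\square$

**2.2.2** — Counterexamples to the first question can only occur on wild graphs.

**Proposition 1.** *A type that is a real root of a Dynkin or Euclidean star is Hermitian, and hence unitary.*

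**Proof.** For a Dynkin quiver, every positive root is a Schur root.

For a Euclidean quiver with null root $\delta$, every positive real root of nonzero defect $\langle\delta,a\rangle$ is a Schur root [DR]. Here $\langle\cdot,\cdot\rangle$ is the Euler form. The coordinates of $\delta$ decrease strictly along the arms, so each simple root on an arm has nonzero defect. Exchanging two unequal adjacent entries in a row therefore changes the defect.

If all orderings of $a$ had defect zero, every row of $a$ would be constant. Then $a$ would be proportional to $\delta$, which is impossible for a real root. Lemma 3 concludes the proof. $\square$

## 3. Types with no unitary realization

### 3.1 The obstruction

**3.1.1** — Throughout this subsection, $\pi$ is a type of rank $N=sk$, with $s\ge2$, such that

$(*)$ $\pi_1=(k^s)$, and for $i\ge3$ the partition $\pi_i$ has a part $N-r_i$, where $r_3+\dots+r_m=k$.

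Let $(M_i)$ be a realization. For $i\ge 3$, let $\xi_i$ be the eigenvalue of $M_i$ corresponding to the part $N-r_i$. Set
$$A=M_1^{-1},\qquad B=\xi_3\cdots\xi_m\,M_2,\qquad K=\bigcap_{i\ge3}\ker(M_i-\xi_i).$$
Then $\dim K\ge N-k$, and the product relation shows that $A$ and $B$ agree on $K$.

**Lemma 4.** *The matrices $A$ and $B$ have no common eigenvalue.*

**Proof.** Scott's inequality [Sco] states that an irreducible tuple $(M_i')$ of size $N\ge2$ with product $1$ satisfies $\sum{\rm rank}(M_i'-1)\ge2N$.

Suppose that $z$ is a common eigenvalue, and apply this to the tuple
$$zA^{-1},\quad z^{-1}B,\quad \xi_3^{-1}M_3,\quad\dots,\quad\xi_m^{-1}M_m.$$
The sum of the ranks is at most $(N-k)+(N-1)+k=2N-1$, a contradiction. $\square$

**Lemma 5.** *Suppose that the $M_i$ preserve a Hermitian form $h$ of signature $(N-q,q)$, with $q<k$. Then the $s$ eigenvalues of $A$ lie on the unit circle. Each of the $s$ open arcs between them contains at most $k+2q$ eigenvalues of $B$, counted with multiplicity, provided the $\xi_i$ have modulus one.*

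**Proof.** For a diagonalizable isometry of $h$, the eigenspaces for $z$ and $z'$ are orthogonal unless $z\bar z'=1$. An eigenspace for an eigenvalue off the unit circle is therefore isotropic, and has dimension at most $q$. This proves the first assertion. The eigenspaces for eigenvalues on the circle are nondegenerate and pairwise orthogonal.

If the $\xi_i$ have modulus one, then $B$ is also an isometry. Let $J$ be one of the open arcs. Choose a maximal positive definite subspace in each eigenspace of $A$, and let $P_A$ be their sum. Define $P_B$ in the same way, using only the eigenvalues of $B$ in $J$. If these have total multiplicity $b$, then
$$\dim P_A=N-q,\qquad \dim P_B\ge b-q.$$

Suppose that $0\ne v\in P_A\cap P_B\cap K$. The number
$$\frac{h(Av,v)}{h(v,v)}=\frac{h(Bv,v)}{h(v,v)}$$
is a convex combination of eigenvalues of $A$. It is also a convex combination of points of $J$. This is impossible: $J$ lies strictly on one side of the line through its endpoints, and the eigenvalues of $A$ lie on that line or on the other side.

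The three subspaces thus have zero intersection, so their dimensions add up to at most $2N$. Hence
$$(N-q)+(b-q)+(N-k)\le2N,$$
that is, $b\le k+2q$. $\square$

**3.1.2** — A *packing* of $\pi_2$ is a distribution of its parts into $s$ groups, each of sum $k$. A packing defines a type of rank $k$ with $s$ punctures.

**Proposition 2.** *Let $\pi$ satisfy $(*)$.*

1. *If $\pi$ is unitary, then $\pi_2$ has a packing.*
2. *Suppose that $m=3$ and $\pi_3=(N-k,k)$. If some packing of $\pi_2$ defines a Hermitian type, then $\pi$ is Hermitian.*

**Proof.** For the first assertion, apply Lemma 5 with $q=0$. By Lemma 4, all $sk$ eigenvalues of $B$ lie in the $s$ open arcs. Each arc contains at most $k$ of them, hence exactly $k$. This is a packing.

For the second assertion, Lemma 3 gives flags $G_1,\dots,G_s$ in $U=\mathbb C^k$, with the multiplicities of the $s$ groups, that are preserved only by scalars. Write $V=U_1\oplus\dots\oplus U_s$, with each $U_j=U$. Consider three flags in $V$:

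- the flag formed by the subspaces $U_1\oplus\dots\oplus U_j$;
- the flag formed by the subspaces $W\oplus U_{j+1}\oplus\dots\oplus U_s$, where $1\le j\le s$ and $W\subset U_j$ belongs to $G_j$;
- the flag consisting of the diagonal copy of $U$.

Their multiplicities are orderings of $\pi_1$, $\pi_2$ and $\pi_3$.

An endomorphism preserving the first two flags is block diagonal, and its $j$-th block preserves $G_j$. If it also preserves the diagonal, all its blocks are equal, so it is scalar. This ordering of $\pi$ is therefore a Schur root, and Lemma 3 applies. $\square$

### 3.2 Rigid types

**Theorem 1.** *Let $m\ge3$ and $n\ge3$, and put $k=(m-2)n$ and $N=nk$. The type*
$$\pi_1=(k^n),\qquad \pi_2=\bigl((k-1)^n,\,n-1,\,1\bigr),\qquad \pi_3=(N-n,\,1^n),$$
$$\pi_i=(N-n,\,n)\qquad(4\le i\le m)$$
*is rigid and is not unitary. More precisely, if a realization preserves a nondegenerate Hermitian form of signature $(p,q)$, then*
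$$\min(p,q)\ge\frac{n-2}{2}.$$
*In particular, the type is not Hermitian, and none of its realizations has finite monodromy.*

**Proof.** Start from the hypergeometric root of rank $n$, with $m-3$ scalar rows added:
$$(1^n),\qquad(n-1,1),\qquad(0,1^n),\qquad(0,n),\ \dots,\ (0,n).$$
Lemma 2, with all $r_i=n$, turns it into $\pi$. So $\pi$ is a real root, and it is rigid by Lemma 1.

Suppose that a realization preserves a form of signature $(p,q)$ with $\min(p,q)<(n-2)/2$. After changing the sign of the form, we have $2q<n-2$. Every eigenvalue of multiplicity greater than $q$ has modulus one. This applies to the $\xi_i$, which have multiplicity $N-n$, so $B$ is an isometry. It also applies to the $n+1$ eigenvalues of $B$ that correspond to the parts $(k-1)^n$ and $n-1$.

By Lemma 4, these $n+1$ eigenvalues lie in the $n$ open arcs cut out by the eigenvalues of $A$. Two of them share an arc, which then carries total multiplicity at least $(k-1)+(n-1)$. Lemma 5 gives $n-2\le2q$, a contradiction.

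The last statement follows from Lemma 3 and from the fact that a finite group preserves a positive definite form. $\square$

**Example.** For $m=n=3$, we obtain the rigid type
$$(3,3,3),\qquad(2,2,2,2,1),\qquad(6,1,1,1)$$
of rank $9$.

With four punctures there is a smaller example. Apply Lemma 2 to the real root $(1,1),(2),(1,1),(0,1,1)$, with $r_3=1$ and $r_4=2$. The result is the rigid type
$$(3,3),\qquad(2,2,2),\qquad(5,1),\qquad(4,1,1)$$
of rank $6$. It is not unitary, because $(2,2,2)$ cannot be split into two groups of sum $3$.

### 3.3 Recognizing unitary types

**Theorem 2.** *Consider types with three punctures, with their parts written in unary. Deciding whether such a type is unitary is NP-hard, and deciding whether it is Hermitian is NP-complete. Both problems remain NP-hard on realizable types whose third partition has two parts.*

**Proof.** We reduce from 3-PARTITION. An instance consists of integers $b_1\ge\dots\ge b_{3s}$ and $k$ such that
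$$k/4<b_j<k/2,\qquad \sum_j b_j=sk.$$
The question is whether the $b_j$ can be distributed into $s$ groups of sum $k$. This problem is NP-complete with unary input [GJ], and we may assume that $s\ge4$. To an instance we attach the type
$$\pi=\bigl((k^s),\ (b_1,\dots,b_{3s}),\ (sk-k,\,k)\bigr).$$

We first check that $\pi$ is always realizable. Put $n=\sum_{j\le s}(k-b_j)$, so that $n>sk/2\ge2k$. Consider the rank-$n$ type
$$(k-b_1,\dots,k-b_s),\qquad(b_{s+1},\dots,b_{3s}),\qquad(n-k,\,k).$$
The sum of the largest parts of its three rows is
$$(k-b_s)+b_{s+1}+(n-k)\le n.$$
By (1), it is a root. Lemma 2, with $r_3=k$, turns it into $\pi$. Hence $\pi$ is realizable by Lemma 1.

If $\pi$ is unitary, the instance has a solution by Proposition 2(1).

Conversely, suppose that the instance has a solution. The resulting type of rank $k$ has $s$ rows, and the sum of their largest parts is less than $sk/2\le(s-2)k$. So (1) is strict, and the nonincreasing ordering is a Schur root. By Lemma 3 and Proposition 2(2), $\pi$ is Hermitian, and therefore unitary.

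For these types, being unitary, being Hermitian and coming from a solvable instance are thus equivalent. This proves both hardness statements.

It remains to show that the Hermitian problem is in NP. By Lemma 3, a certificate consists of an ordering of the parts and a representation of $Q$ of that dimension with only scalar endomorphisms. If such a representation exists, a suitable minor of the linear system defining the endomorphisms is a nonzero polynomial in the entries of the arrows. Its degree $D$ is polynomial in the rank, and it is nonzero at some point with all coordinates in $\{0,\dots,D\}$. This gives a certificate of polynomial size, which is verified by Gaussian elimination. $\square$
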